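\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathbb M}
\newcommand{\e}{\mathbf e}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\Res}{\operatorname{Res}}

\title[Elliptic Nekrasov--Okounkov type formulas]{Elliptic Nekrasov--Okounkov type formulas for $\widetilde C$ and the other classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\'etr\'eolle expanded the powers of the Euler product as sums over doubled distinct partitions, and Wahiche found $q$-analogues of such expansions for all classical affine types. We prove elliptic versions, in which each box contributes a quotient of theta functions and the Euler product becomes a Borcherds product. To our knowledge, elliptic formulas of this kind were previously available only in type $\widetilde A$. The proof combines a symmetry derived from two Macdonald identities, a recursion on partitions, and the valence formula for modular forms. We also lift P\'etr\'eolle's generalization through the Littlewood decomposition, and we show that the direct analogue of the two-parameter formula of type $\widetilde A$ cannot hold.
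\end{abstract}

\maketitle

\section{Introduction}

The powers of the Euler product $(T;T)_\infty=\prod_{k\ge1}(1-T^k)$, that is of the Dedekind $\eta$ function without its modular factor, can be expanded in terms of hook lengths. The first such expansion is due to Nekrasov and Okounkov \cite{NO} and to Westbury \cite{We}:
\begin{equation}\label{NO}
\sum_{\lambda}T^{|\lambda|}\prod_{s\in\lambda}\Big(1-\frac{z}{h_s^2}\Big)=(T;T)_\infty^{z-1}.
\end{equation}
The sum is over all partitions, and $h_s$ is the hook length of the box $s$. Han \cite{Han} deduced \eqref{NO} from the Macdonald identities \cite{Mac} of type $\widetilde A$.

Formula \eqref{NO} has a $q$-analogue \cite{DH,INRS}, a $(q,t)$-analogue \cite{CRV,RW} and an elliptic analogue. To state the last one, set
\[
\theta(w)=(w^{1/2}-w^{-1/2})\prod_{k\ge1}(1-p^kw)(1-p^k/w),\qquad f(w)=\frac{\theta(uw)}{\theta(w)}.
\]
To a series $\phi=\sum_{m\ge0}c_m(q,u)p^m$ we attach the \emph{Borcherds product}
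\begin{equation}\label{defB}
\B(T;\phi)=\exp\Big(-\sum_{j,n\ge1}\sum_{m\ge0}\frac{T^{jn}p^{jm}}{j}\,c_{nm}(q^j,u^j)\Big).
\end{equation}
If $c_m=\sum c(m,i,l)q^iu^l$, then $\B(T;\phi)=\prod_{n\ge1,\,m\ge0}\prod_{i,l}(1-T^np^mq^iu^l)^{c(nm,i,l)}$. The definition is the same with two variables $q_1,q_2$ in place of $q$. Writing $a_s$ and $l_s$ for the arm and the leg of $s$, one has
\begin{equation}\label{typeA}
\sum_\lambda T^{|\lambda|}\prod_{s\in\lambda}f(q_1^{a_s+1}q_2^{-l_s})f(q_1^{-a_s}q_2^{l_s+1})=\B\big(T;-f(q_1)f(q_2)\big).
\end{equation}
This equivariant form of the formula of \cite{DMVV} was conjectured by Li, Liu and Zhou \cite{LLZ}. Waelder \cite{Wae} proved it through the geometry of Hilbert schemes, and its link with \eqref{NO} is explained in \cite[Appendix A]{RW}. Modular versions are studied in \cite{WW,AW}.

Outside type $\widetilde A$, P\'etr\'eolle \cite[Theorem 1.1]{Pe} obtained from the Macdonald identities of type $\widetilde C$ the expansion
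\begin{equation}\label{Pet}
\sum_{\lambda\in DD}\delta_\lambda\,T^{|\lambda|/2}\prod_{s\in\lambda}\Big(1-\frac{2t+2}{\varepsilon_sh_s}\Big)=(T;T)_\infty^{2t^2+t},
\end{equation}
where $DD$ is the set of doubled distinct partitions and $\delta_\lambda$, $\varepsilon_s$ are signs recalled in Section~\ref{sec2}. He treated the set $SC$ of self-conjugate partitions in \cite{Pe2}. The strongest extensions of \eqref{Pet} that we know of are the $q$-analogues which Wahiche \cite{Wa} proved for all seven infinite affine families. They correspond to $p=0$. Our main result is a lift of \eqref{Pet} to arbitrary $p$.

\begin{Theorem}\label{main}
The following identity of formal power series in $T$ and $p$ holds:
\begin{equation}\label{eqB}
\sum_{\lambda\in DD}\delta_\lambda\,T^{|\lambda|/2}\prod_{s\in\lambda}\frac{\theta(uq^{\varepsilon_sh_s})}{\theta(q^{\varepsilon_sh_s})}
=\B\Big(T;\frac{\theta(uq)\,\theta(uq^2)}{\theta(q)\,\theta(q^2)}\Big).
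\end{equation}
\end{Theorem}

We recover \eqref{Pet} by setting $p=0$ and $u=q^{-2t-2}$, and letting $q\to1$. The choices $u=q^{2t-1}$ and $u=q^{2t-2}$ lead in the same way to the expansions of types $\widetilde B$ and $\widetilde D$.

The remaining classical types are covered by the next theorem. Let $DD'$ be the set of conjugates of doubled distinct partitions, write $\phi^{(2)}(q,u)=\phi(q^2,u^2)$, and set
\[
f_h=f(q^h),\qquad \pi_m=\frac{\theta(u^{1/2}q^{-m})}{\theta(u^{1/2}q^{m})},\qquad
F_\lambda=\prod_{s\in\lambda}f_{\varepsilon_sh_s},\qquad G_\lambda=\prod_{s=(i,i)\in\lambda}\pi_{h_s/2}.
\]

\begin{Theorem}\label{all}
The following identities hold:
\begin{align}
\sum_{\lambda\in DD}\delta_\lambda T^{|\lambda|/2}F_\lambda G_\lambda&=\B(T;f_1f_2\pi_1)\,\B\big(T^2;f_1^{(2)}\big),\label{eqBv}\\
\sum_{\lambda\in SC}\delta_\lambda T^{|\lambda|/2}F_\lambda&=\B(T;f_1f_2\pi_1)\,\B(T^{1/2};f_1),\label{eqCv}\\
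\sum_{\lambda\in DD'}T^{|\lambda|/2}F_\lambda&=\B(T;-f_{-1}f_2)\,\B\big(T^2;-(f_1\pi_{1/2})^{(2)}\big),\label{eqBC}\\
\sum_{\lambda\in DD'}T^{|\lambda|/2}F_\lambda G_\lambda&=\B(T;-f_{-1}f_2\pi_1).\label{eqC}
\end{align}
\end{Theorem}

These correspond to the types $\widetilde B^\vee$, $\widetilde C^\vee$, $\widetilde{BC}$ and $\widetilde C$. For $p=0$, after conjugating $\lambda$ and replacing $u$ by $u^2$, the sum in \eqref{eqC} is the one in Wahiche's type $\widetilde C$ formula \cite[Theorem 1.4]{Wa}. The cases $p=0$ are principal specializations of Macdonald identities, and we claim no novelty for them.

The argument of \cite{Han,Pe,Wa} evaluates the sum by a Macdonald identity for infinitely many values of $u$. For $p\ne0$ the Macdonald identities no longer evaluate it, and we use them only to exchange the roles of $T$ and $p$. We then show that the logarithm of the quotient of the two sides has no pole at roots of unity, and conclude by Liouville's theorem.

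Three ideas are borrowed. Our recursion on partitions is modelled on the discrete Dyson--Schwinger equations of \cite{Ne,BGG}. The comparison of the orders of vanishing in $T$ and in $p$ goes back to Aoki \cite{Ao}; see also \cite{LW}. The cancellation of poles at torsion points is in the spirit of the rigidity theorems for elliptic genera \cite{BT}.

Section~\ref{sec2} fixes the notation and recalls the Macdonald identities. Theorems~\ref{main} and \ref{all} are proved together in Section~\ref{sec3}. Section~\ref{sec4} lifts the second main theorem of \cite{Pe}. Section~\ref{sec5} discusses the question of a second parameter, as in \eqref{typeA}.

\section{Integer partitions and theta functions}\label{sec2}

\subsection{Definitions}
For the box $s=(i,j)$ in row $i$ and column $j$ of a partition $\lambda$, we set $\varepsilon_s=-1$ if $i>j$ and $\varepsilon_s=1$ otherwise. We put $\delta_\lambda=(-1)^d$, where $d$ is the side of the Durfee square. We write $[a]=q^{a/2}-q^{-a/2}$.

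Let $b\in\{0,\frac12,1\}$. Set $\M=\{\frac12,\frac32,\dots\}$ if $b=\frac12$, and $\M=\{1,2,\dots\}$ otherwise. To a finite subset $\mu=\{m_1>\dots>m_d\}$ of $\M$, with sum $|\mu|$, we attach the partition $\lambda$ with Frobenius coordinates $(m_i-b\mid m_i+b-1)$. This describes $DD$, $SC$ and $DD'$ for $b=0,\frac12,1$ respectively, and $|\lambda|=2|\mu|$. We set $\sg(\lambda)=\delta_\lambda$ if $b\neq1$, and $\sg(\lambda)=1$ if $b=1$. Finally, let
\[
I_m=\{j\in\Z\setminus\{0\}:1-m-b\le j\le m-b\},\qquad P_k(\mu)=\sum_{m\in\mu}(q^{km}-q^{-km}).
\]

\begin{lemma}\label{hooks}
For every nowhere vanishing function $F$ on $\Z\setminus\{0\}$,
\begin{equation}\label{hookprod}
\prod_{s\in\lambda}F(\varepsilon_sh_s)=\prod_{m\in\mu}\Big(F(2m)\prod_{j\in I_m}F(j)\Big)\prod_{\substack{m,m'\in\mu\\ m>m'}}\frac{F(m+m')F(-m-m')}{F(m-m')F(m'-m)}.
\end{equation}
Moreover $\sum_s\varepsilon_sh_s=(3-2b)|\mu|$, and for $k\ge1$,
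\begin{equation}\label{chi}
\sum_{s\in\lambda}q^{\pm k\varepsilon_sh_s}=\tfrac12P_k^2\pm\tfrac12P_{2k}+q^{\pm k(1/2-b)}\frac{P_k}{[k]}.
\end{equation}
\end{lemma}

\begin{proof}
The box $(i,j)$ of the Durfee square has hook length $m_i+m_j$. Outside this square, row $i\le d$ has the hook lengths $1,\dots,m_i-b$, except the numbers $m_i-m_j$ with $j>i$. The same holds for column $i$, with $m_i+b-1$ in place of $m_i-b$. This gives \eqref{hookprod}. The other two formulas follow from its additive form, since $\sum_{j\in I_m}q^j=q^{1/2-b}(q^m-q^{-m})/[1]-1$.
\end{proof}

\subsection{Theta functions and the five identities}
Put $\e(\xi)=e^{2\pi i\xi}$ and
\[
p=\e(\tau),\qquad T=\e(\sigma),\qquad q=\e(x),\qquad u=\e(2y).
\]
With $w=\e(\xi)$, define $\theta_1(\xi)=\theta(w)$ and
\begin{gather*}
\theta_2(\xi)=(w^{1/2}+w^{-1/2})\prod_{k\ge1}(1+p^kw)(1+p^k/w),\\
\theta_4(\xi)=\prod_{k\ge1}(1-p^{k-1/2}w)(1-p^{k-1/2}/w),\qquad\theta_3(\xi)=\theta_4(\xi+\tfrac12).
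\end{gather*}
Then $\theta_1(2\xi)=\theta_1(\xi)\theta_2(\xi)\theta_3(\xi)\theta_4(\xi)$. For $J\subseteq\{1,2,3,4\}$, with $J=\emptyset$ if $b=\frac12$, set
\begin{equation}\label{ZbJ}
Z_{b,J}(T,p;x,y)=\sum_{\mu\subset\M}\sg(\lambda)\,T^{|\mu|}F_\lambda\prod_{m\in\mu}\prod_{\omega\in J}\frac{\theta_\omega(y-mx)}{\theta_\omega(y+mx)}.
\end{equation}
The numerator of the factor $f_{2m}$ of $F_\lambda$ cancels the denominators $\theta_\omega(y+mx)$. So each summand is holomorphic in $y$, and its coefficients in $p^{1/2}$ are Laurent polynomials in $\e(y)$ over $\Q(q^{1/2})$.

The five identities to be proved read $Z=\Pi$, where
\[
Z=Z_{b,J}(T,p;x,y),\qquad \Pi=\prod_{k\in\{1/2,1,2\}}\B(T^k;\phi_k),
\]
with the data below. The functions $\phi_k$ not listed are zero. Each line is named after the Macdonald identity used in its proof.
\[
\begin{array}{c|c|c|c|c|c|c}
&\text{type}&S&b&J&\phi_1&\text{other }\phi_k\\ \hline
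\eqref{eqB}&B&\{1\}&0&\emptyset&f_1f_2&\\
\eqref{eqBv}&B^\vee&\{1,2\}&0&\{1\}&f_1f_2\pi_1&\phi_2=\psi^{(2)},\ \psi=f_1\\
\eqref{eqCv}&C^\vee&\{1,4\}&\frac12&\emptyset&f_1f_2\pi_1&\phi_{1/2}=\psi=f_1\\
\eqref{eqBC}&BC&\{1,3,4\}&1&\emptyset&-f_{-1}f_2&\phi_2=\psi^{(2)},\ \psi=-f_1\pi_{1/2}\\
\eqref{eqC}&C&\{1,2,3,4\}&1&\{1\}&-f_{-1}f_2\pi_1&
\end{array}
\]
We write $\phi_k=\sum_m c^k_m(x,y)p^m$ and $\kappa=4-\#S$. In each line, $\kappa=3-2b-\#J$.

\subsection{The Macdonald identities}
Fix a line of the table and a rank $t$. Set $g=2t+2-\kappa$. For $1\le j\le t$, set $\rho_j=j$ if $2\in S$, and $\rho_j=j-\frac12$ otherwise. Then $g/2-\rho_t=b$. Let $\varsigma=1$ if $4\in S$, and $\varsigma=-1$ otherwise. For $\xi=(\xi_1,\dots,\xi_t)$, let
\[
\Delta_S(\xi;\tau)=\prod_i\prod_{\omega\in S}\theta_\omega(\xi_i)\prod_{i<j}\theta_1(\xi_j+\xi_i)\theta_1(\xi_j-\xi_i).
\]
Let $K_S(p)=(p;p)_\infty^{t-1}(p^k;p^k)_\infty$, where $k=2$ in type $B^\vee$, $k=\frac12$ in type $C^\vee$, and $k=1$ otherwise. In the determinant form of Rosengren and Schlosser \cite[Proposition 6.1]{RS}, expanded by the triple product identity, the Macdonald identities state that
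\[
K_S(p)\Delta_S(\xi;\tau)=\det_{1\le i,j\le t}\Big(\sum_{k\in\Z}\varsigma^kp^{k\rho_j+k^2g/2}\big(\e((\rho_j+kg)\xi_i)-\e(-(\rho_j+kg)\xi_i)\big)\Big),
\]
except that the last column must be halved when $b=0$.

Only $k=0$ and $k=-1$ contribute modulo $p^{t-1}$. For a set $\mu$ of nonzero numbers of the form $g/2-\rho_j$, let $v(\mu)$ be the vector obtained from $\rho$ by replacing each entry $g/2-m$, $m\in\mu$, by $g/2+m$. With $A_v(\xi)=\det(\e(v_j\xi_i)-\e(-v_j\xi_i))$, we get
\begin{equation}\label{Mac}
K_S(p)\Delta_S(\xi;\tau)\equiv\sum_\mu(-\varsigma)^{\#\mu}p^{|\mu|}A_{v(\mu)}(\xi)\pmod{p^{t-1}}.
\end{equation}
In type $C$ we write $\Delta_C$, $K_C$, $\rho^*$ and $v^*(\nu)$ for these objects.

\section{Elliptic Nekrasov--Okounkov type formulas}\label{sec3}

We fix a line of the table and study
\[
R=\log(Z/\Pi)=\sum_{n,m}R_{n,m}(x,y)\,T^np^m .
\]
Section~\ref{sym} gives a second expression for $R$, in which $T$ is the elliptic nome. Section~\ref{poles} restricts the poles of the $R_{n,m}$. Section~\ref{jac} bounds the order of vanishing of a polar coefficient, and applying this bound in both $T$ and $p$ will give $R=0$.

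\subsection{A symmetry between $T$ and $p$}\label{sym}
Let $y^*=y+\kappa x/2$, and let $J^*$ be the union of $\{1\}$ and the complement of $S$. Define
\[
Z^*=Z_{1,J^*}(p,T;x,y^*),\qquad
\log\Pi^*=-\sum_k\sum_{j,m\ge1}\sum_{n\ge0}\frac{T^{kjn}p^{jm}}{j}c^k_{nm}(jx,jy).
\]

\begin{lemma}\label{ratio}
For $y=gx/2$, the summands of $Z$ and $Z^*$ indexed by $\mu$ and $\nu$ are respectively
\[
(-\varsigma)^{\#\mu}T^{|\mu|}\frac{\Delta_C(v(\mu)x;\tau)}{\Delta_C(\rho x;\tau)}
\qquad\text{and}\qquad
(-1)^{\#\nu}p^{|\nu|}\frac{\Delta_S(v^*(\nu)x;\sigma)}{\Delta_S(\rho^*x;\sigma)},
\]
whenever $v(\mu)$ and $v^*(\nu)$ are defined.
\end{lemma}

\begin{proof}
Write $\langle a\rangle=\theta_1(ax)$, so that $f_j=\langle g+j\rangle/\langle j\rangle$. The entries of $\rho$ are the numbers $g/2-k$ for $k=b,b+1,\dots,L$, where $L=g/2-\rho_1$. The first quotient is the product, over $m\in\mu$, of
\[
\Omega_m=\frac{\langle g+2m\rangle}{\langle g-2m\rangle}\prod_{k\ne m}\frac{\langle g+m-k\rangle\langle m+k\rangle}{\langle g-m-k\rangle\langle k-m\rangle},
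\]
and, over the pairs $m>m'$ in $\mu$, of the correction
\[
\frac{\langle g+m+m'\rangle\langle g-m-m'\rangle\langle m-m'\rangle^2}{\langle g+m-m'\rangle\langle g-m+m'\rangle\langle m+m'\rangle^2}=\frac{f_{m+m'}f_{-m-m'}}{f_{m-m'}f_{m'-m}}.
\]
The product over $k$ telescopes, and gives
\[
\Omega_m=(-1)^{2m-1}f_{2m}\prod_{j\in I_m}f_j\ \prod_{j=L-m+1}^{L+m}\langle j\rangle\Big/\prod_{j=g-L-m}^{g-L+m-1}\langle j\rangle .
\]
The last quotient equals $1$ if $\rho_1=\frac12$, and $\pi_m$ if $\rho_1=1$. The sign $-\varsigma(-1)^{2m-1}$ is $-1$ if $b\ne1$, and $1$ if $b=1$. So the first claim follows from \eqref{hookprod}.

For the second claim, note that $y^*=(t+1)x$. Apply the first claim in type $C$ with nome $T$, and use $\Delta_S=\Delta_C/\prod_i\prod_{\omega\notin S}\theta_\omega(\xi_i)$.
\end{proof}

\begin{proposition}\label{symmetry}
We have $Z/\Pi=Z^*/\Pi^*$. Consequently $R_{n,m}=0$ unless $n>0$ and $m>0$.
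\end{proposition}

\begin{proof}
Set $y=gx/2$ and work modulo $(T^{t-1},p^{t-1})$. Consider
\[
\sum_{\mu,\nu}(-\varsigma)^{\#\mu}(-1)^{\#\nu}T^{|\mu|}p^{|\nu|}A_{v(\mu)}(v^*(\nu)x).
\]
Transposition gives $A_v(v^*x)=A_{v^*}(vx)$. We may therefore sum first over $\nu$, or first over $\mu$, by means of \eqref{Mac}. With Lemma~\ref{ratio}, this yields $E^*Z\equiv EZ^*$, where
\[
E=\frac{K_S(T)\Delta_S(\rho^*x;\sigma)}{A_\rho(\rho^*x)},\qquad E^*=\frac{K_C(p)\Delta_C(\rho x;\tau)}{A_{\rho^*}(\rho x)}.
\]

Let $V=\sum_{i=1}^t(q^i+q^{-i})$, $W=V(q^2)$ and $\Lambda=(V^2-W)/2$. From the product formulas for the $\theta_\omega$, we read off $E=\prod_k\B(T^k;\gamma_k)$, with
\[
\begin{array}{c|ccccc}
&B&B^\vee&C^\vee&BC&C\\ \hline
\gamma_{1/2}&0&0&V+1&0&0\\
\gamma_1&\Lambda+V&\Lambda-1&\Lambda-1&\Lambda+V+W&\Lambda+W\\
\gamma_2&0&W+1&0&-W&0
\end{array}
\]
Summing geometric series gives
\begin{gather*}
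V+1=\frac{[2t+1]}{[1]},\qquad V=\frac{[t][2t+2]}{[1][t+1]},\qquad \Lambda+V=\frac{[2t][2t+1]}{[1][2]},\\
\Lambda-1=\frac{[t-1][2t+1][2t+2]}{[1][2][t+1]},\qquad \Lambda+V+W=\frac{[2t][2t+3]}{[1][2]},\\
\Lambda+W=\frac{[t][2t+1][2t+4]}{[1][2][t+2]}.
\end{gather*}
Hence $\gamma_k=c^k_0$ in every case, which means that $E=\Pi|_{p=0}$.

Likewise $E^*=\B(p;\gamma)$, where $\gamma=\Lambda+W$ if $\rho_j=j$, and $\gamma=[2t][2t+1]/([1][2])=\Lambda+V$ if $\rho_j=j-\frac12$. In both cases $\gamma=\sum_k\gamma_k$, so $E^*=\Pi^*|_{T=0}$.

The terms with $n,m\geq1$ are the same in $\log\Pi$ and in $\log\Pi^*$. Thus $E^*\Pi=E\Pi^*$, and $Z/\Pi\equiv Z^*/\Pi^*$. Each coefficient of $Z/\Pi-Z^*/\Pi^*$ is a Laurent polynomial in $\e(y)$ which vanishes at $q^{g/2}$ for all large $t$, so it is zero. The last assertion holds because $Z=\Pi=1$ at $T=0$, and $Z^*=\Pi^*=1$ at $p=0$.
\end{proof}

\subsection{Poles at roots of unity}\label{poles}
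We first treat a universal sum. For $\mu\subset\M$, let
\[
w(\mu)=\sg(\lambda)\prod_{s\in\lambda}\frac1{[\varepsilon_sh_s]}.
\]
We regard the $P_k$ as indeterminates which can be evaluated at $\mu$. For a function $G$ of the $P_k$, set $\mathbb E(G)=\sum_\mu T^{|\mu|}w(\mu)G(\mu)$. With further indeterminates $\alpha_k,\beta_k$, put
\[
U=\sum_{k\ge1}\Big(\alpha_kP_k^2+\beta_k\frac{P_k}{[k]}\Big).
\]

\begin{lemma}\label{loop}
In $\log\mathbb E(e^U)$, the coefficient of any monomial in $T^{1/2}$ and the $\alpha_l,\beta_l$ which is divisible by $\alpha_k$ or $\beta_k$ belongs to $[k]^{-2}\,\Q[q^{\pm1/2}]$.
\end{lemma}

\begin{proof}
Let $\bar P_k=[k]P_k$. Let $\mathcal M$ be the set of products $Fe^U$, where $F$ is a power series in the $\alpha_k,\beta_k$ with coefficients in $\Q[q^{\pm1/2}][\bar P_1,\bar P_2,\dots]$. We will show that
\begin{equation}\label{regular}
\mathbb E(G)/\mathbb E(e^U)\ \text{ has coefficients in }\Q[q^{\pm1/2}]\text{ for all }G\in\mathcal M.
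\end{equation}
The lemma follows by differentiating $\log\mathbb E(e^U)$ with respect to $\alpha_k$ or $\beta_k$, because $P_k^2=\bar P_k^2/[k]^2$ and $P_k/[k]=\bar P_k/[k]^2$.

\emph{Step 1: adding a box.} Let $m_*=\min\M$ and $X_c=q^{c-1/2}+q^{1/2-c}$, so that $X_c-X_{c'}=[c-c'][c+c'-1]$. Set
\[
Y_\mu(X)=\prod_{m\in\mu}\frac{X-X_{m+1}}{X-X_m},\qquad \widetilde Y_\mu(X)=\frac1{(X-X_{m_*})Y_\mu(X)}.
\]
The poles of these functions are simple. Those of $Y_\mu$ are the $X_c$ with $c\in\mu$ and $c-1\notin\mu$. Those of $\widetilde Y_\mu$ are the $X_c$ with $c\notin\mu$, and either $c-1\in\mu$ or $c=m_*$. For such a pole of $\widetilde Y_\mu$, let $\nu=\mu\setminus\{c-1\}$ and $\mu^+=\nu\cup\{c\}$. The map $(\mu,c)\mapsto(\mu^+,c)$ is a bijection between the poles of the functions $\widetilde Y$ and those of the functions $Y$.

Write $\eta=Y_\nu(X_c)$. Formula \eqref{hookprod} gives the first column below, and the other two come from the definitions.
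\[
\begin{array}{c|c|c|c}
&w(\mu^+)/w(\mu)&\Res_{X_c}Y_{\mu^+}&\Res_{X_c}\widetilde Y_\mu\\[2pt] \hline
\rule{0pt}{18pt}c>m_*&-\dfrac{[2c-2]}{[2c](X_c-X_{m_*})\eta^2}&-[1][2c]\eta&\dfrac{[1][2c-2]}{(X_c-X_{m_*})\eta}\\[10pt]
c=m_*=1&-1/([1][2]\eta^2)&-[1][2]\eta&1/\eta\\[3pt]
c=m_*=\frac12&-1/([1]\eta)&-[1]^2\eta&1/\eta
\end{array}
\]
In the first two cases we get
\begin{equation}\label{match}
w(\mu^+)\Res_{X_c}Y_{\mu^+}=w(\mu)\Res_{X_c}\widetilde Y_\mu .
\end{equation}
For $c=\frac12$, the left side of \eqref{match} equals $[1]w(\mu)$, while the right side equals $-[1]w(\mu^+)$.

\emph{Step 2: a recursion.} Let $C_k$ be the polynomial defined by $C_k(z+z^{-1})=z^k+z^{-k}$. Consider the substitutions
\[
\mathsf S_X:P_k\mapsto P_k+[k]C_k(X),\qquad \mathsf S:P_k\mapsto P_k+[k].
\]
We have $G(\mu^+)=(\mathsf S_{X_c}G)(\mu)$ if $c\ne\frac12$, and $G(\mu^+)=(\mathsf SG)(\mu)$ if $c=\frac12$. Also $X_{1/2}=2$ and $\mathsf S_2=\mathsf S\circ\mathsf S$. Since
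\[
\mathsf S_XU-U=\sum_k\alpha_k\big(2\bar P_kC_k(X)+[k]^2C_k(X)^2\big)+\sum_k\beta_kC_k(X),
\]
the substitution $\mathsf S_X$ preserves $\mathcal M$, up to a polynomial dependence of each coefficient on $X$. In the same way, $\mathsf S$ preserves $\mathcal M$.

For $X=z+z^{-1}$ with $z$ small, we have $Y_\mu=\exp(-\sum_k\bar P_k(\mu)z^k/k)$. Hence
\[
Y=1+\sum_{j\ge0}e_jX^{-j-1},
\]
where $e_0,e_1,\dots$ generate the same ideal as $\bar P_1,\bar P_2,\dots$ in $\Q[\bar P_1,\bar P_2,\dots]$. The coefficient $[X^{-1}]$ in the expansion of a rational function at infinity is the sum of its residues. So Step 1 gives, for $j\ge0$,
\begin{equation}\label{DS}
\mathbb E(e_jG)=T\,\mathbb E\big([X^{-1}]\,X^j\,\widetilde Y\,\mathsf S_XG\big)+2^j[1]\,T^{1/2}\,\mathbb E(\mathsf SG),
\end{equation}
where the last term is present only if $b=\frac12$. It comes from the poles $c=\frac12$. Those on the left contribute the part of this term with $\frac12\notin\mu$, and those on the right contribute the opposite of the part with $\frac12\in\mu$.

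\emph{Step 3: induction.} Every element of $\mathcal M$ is of the form $F_0e^U+\sum_je_jG_j$, where $F_0$ is free of the $\bar P_k$, the $G_j$ lie in $\mathcal M$, and the sum is finite in each coefficient. The right side of \eqref{DS} involves only elements of $\mathcal M$ and positive powers of $T$. So \eqref{regular} follows by induction on the exponent of $T$.
\end{proof}

\begin{lemma}\label{polesZ}
Let $r\ge1$ be an integer and let $m>0$. The coefficient of $T^np^m$ in $\log Z_{b,J}$ has a pole of order at most two at $x=1/r$. Its polar part vanishes unless $r\mid2m$, and it is $\e(-2ny)$ times a Laurent polynomial in $\e(ry)$.
\end{lemma}

\begin{proof}
Expanding in $u^{1/2}$ and $(p/u)^{1/2}$, we have
\[
f_h=-\frac{u^{-1/2}q^{-h/2}}{[h]}\exp\sum_{k\ge1}\frac{(p^k-u^k)q^{kh}+p^k(1-u^{-k})q^{-kh}}{k(1-p^k)},
\]
and, for $m\in\M$,
\[
\frac{\theta_1(y-mx)}{\theta_1(y+mx)}=q^m\exp\sum_{k\ge1}\frac{u^{k/2}-p^ku^{-k/2}}{k(1-p^k)}(q^{km}-q^{-km}).
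\]
For $\theta_4$, the factor $q^m$ is absent and the numerator is $p^{k/2}(u^{k/2}-u^{-k/2})$. For $\theta_2$ and $\theta_3$, insert $(-1)^k$ in the formulas for $\theta_1$ and $\theta_4$.

By Lemma~\ref{hooks}, $Z_{b,J}$ is therefore obtained from $\mathbb E(e^U)$ by two substitutions. First, $T^{1/2}$ is multiplied by $-u^{-1/2}$ and by a power of $q$. Second, $\alpha_k$ and $\beta_k$ are replaced by power series in $u^{k/2}$ and $(p/u)^{k/2}$ without constant term, with coefficients in $\Q[q^{\pm1/2}]$.

The terms of $\log\mathbb E(e^U)$ free of all $\alpha_k,\beta_k$ contribute only to $p^0$. By Lemma~\ref{loop}, the others have poles of order at most two at $x=1/r$, and they are regular there unless all their indices $k$ are multiples of $r$. The result follows.
\end{proof}

\begin{proposition}\label{polesR}
At $x=1/r$, the function $R_{n,m}$ has a pole of order at most two. Its polar part vanishes unless $r\mid2n$ and $r\mid2m$, and it is invariant under $y\mapsto y+1/r$.
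\end{proposition}

\begin{proof}
By Proposition~\ref{symmetry} we may assume $n,m>0$. The coefficient of $T^np^m$ is then the same in $\log Z$ and in $\log Z^*$, since this holds for $\log\Pi$ and $\log\Pi^*$. Lemma~\ref{polesZ} applied to $Z$ gives the condition $r\mid2m$, and applied to $Z^*$ it gives $r\mid2n$. The invariance follows, because $\e(-2n/r)=1$.

It remains to treat $\log\Pi$. By inspection, $c^k_l(x,y)$ has period $1$ in $y$, and has poles of order at most two at $x\in\Z$. Its only other poles are simple ones at $x\in\frac12+\Z$. They occur only for $k\ne\frac12$, and their residues have period $\frac12$ in $y$. So a term $T^{kjn}p^{jm}c^k_{nm}(jx,jy)$ is singular at $x=1/r$ only if $r\mid j$, or if $r\mid2j$ and $k\in\Z$. In both cases it has the required properties.
\end{proof}

\subsection{Jacobi forms}\label{jac}
Let $\Gamma$ be one of the groups $SL_2(\Z)$, $\Gamma_0(2)$ and $\Gamma^0(2)$. The last two are defined by an even lower left entry and an even upper right entry respectively.

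\begin{definition}
Let $2n$ be a positive integer, let $\kappa\in\Z$, and set $Q(v)=8ny^2+4\kappa nxy$ for $v=(x,y)$. Denote by $Q(v,v')$ the symmetric bilinear form with $Q(v,v)=Q(v)$. We write $\J_{n,\kappa}(\Gamma)$ for the space of meromorphic functions $F(\tau,v)$ with the following properties.
\begin{itemize}
\item[(i)] For some $N\geq1$, $F$ is holomorphic wherever $Nx\notin\Z+\tau\Z$.
\item[(ii)] For $l,l'\in\Z^2$, and for $\gamma\in\Gamma$ with bottom row $(c,d)$,
\begin{align*}
F(\tau,v+l\tau+l')&=\e\big(-Q(v,l)-\tau Q(l)/2\big)F(\tau,v),\\
F\Big(\gamma\tau,\frac{v}{c\tau+d}\Big)&=\e\Big(\frac{cQ(v)}{2(c\tau+d)}\Big)F(\tau,v).
\end{align*}
\item[(iii)] For $\tau_0,x_0\in\Q$ and $y_0\in\frac12\Z$, the Laurent coefficient of $(x-x_0)^k(y-y_0)^l$ in $F$ is $O(|\tau-\tau_0|^{-k-l})$ as $\tau\to\tau_0$ nontangentially.
\end{itemize}
\end{definition}

\begin{lemma}\label{rows}
The coefficient of $T^n$ in $R$, as a function of $(\tau,x,y)$, lies in $\J_{n,\kappa}(SL_2(\Z))$. The coefficient of $p^m$ in $R$, as a function of $(\sigma,x,y^*)$, lies in $\J_{m,-\kappa}(\Gamma^*)$, where $\Gamma^*=\Gamma^0(2)$ in type $C^\vee$ and $\Gamma^*=\Gamma_0(2)$ otherwise.
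\end{lemma}

\begin{proof}
\emph{Building blocks.} We consider the summands of $Z$ and the $\phi_k$ in the variables $(x,y)$. We also consider the summands of $Z^*$, the function $\phi_1$ and the function $\psi$ in the variables $(x,y^*)$. All of them are products of quotients $\theta_\omega(\xi)/\theta_\omega(\xi')$, where $\xi,\xi'$ are integral linear forms, and all satisfy (i).

The classical transformation laws give (ii), with $Q=\sum(\xi^2-\xi'^2)$. Here we use that $SL_2(\Z)$ preserves $J$ and $\Gamma^*$ preserves $J^*$, for the action by permutations on the four theta functions. By Lemma~\ref{hooks}, the summand of $Z_{b,J}$ with $|\mu|=n$ has $Q=8ny^2+4(3-2b-\#J)nxy$. This is $8nyy^*$ for the summands of both $Z$ and $Z^*$. Directly, $Q=8kyy^*$ for $\phi_k$ and $Q=4yy^*$ for $\psi$.

We turn to (iii). Let $d$ be the denominator of $\tau_0$, choose $\gamma\in SL_2(\Z)$ with $\gamma\tau_0=\infty$, and let $\upsilon=\operatorname{Im}\gamma\tau$. Let $\xi_0\in\Q$, and suppose that $|\xi-\xi_0|/|\tau-\tau_0|$ stays between two small positive constants. Transforming by $\gamma$ and using the product formulas, we find
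\[
|\theta_\omega(\xi)|\asymp M_\omega(\tau)\exp\big(-\pi\upsilon\,\ell_\omega(d\xi_0)\big).
\]
Here $M_\omega$ does not depend on $\xi_0$. The function $\ell_\omega(\beta)$ is either $(\frac12-\|\beta\|)^2$ or $\|\beta\|^2$, where $\|\beta\|$ is the distance from $\beta$ to $\Z$, and $\ell_1$ is the former.

Now work on a torus $|x-x_0|=r_1|\tau-\tau_0|$, $|y-y_0|=r_2|\tau-\tau_0|$, with $r_1\ll r_2\ll1$, and similarly for $y^*$. A quotient $\theta_\omega(\xi)/\theta_\omega(\xi')$ is bounded on this torus if $\xi_0\equiv\pm\xi_0'$ modulo $\Z$. Since $2y_0\in\Z$, our building blocks are products of such quotients, with two exceptions in the variables $(x,y^*)$:
\[
f_1f_2\pi_1=\frac{\theta_1(2y^*-x)}{\theta_1(x)}\cdot\frac{\theta_1(2y^*)\theta_1(y^*-2x)}{\theta_1(y^*)\theta_1(2x)},\qquad
f_1\pi_{1/2}=\frac{\theta_1(2y^*)\theta_1(y^*-x)}{\theta_1(y^*)\theta_1(x)},
\]
for $\kappa=2$ and $\kappa=1$ respectively. These are bounded too, because
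\[
\ell_1(0)+\ell_1(\beta_0-\beta)\ge\ell_1(\beta_0)+\ell_1(\beta)\qquad\text{for }\beta_0\in\tfrac12\Z .
\]
Cauchy's inequalities now give (iii).

\emph{Operations.} Products add the indices $n$, which settles $\log Z$ and $\log Z^*$. The Hecke operator
\[
(V_NF)(\tau,v)=\frac1N\sum_{ad=N}\sum_{l=0}^{d-1}F\Big(\frac{a\tau+l}{d},av\Big)
\]
maps $\J_{n,\kappa}(SL_2(\Z))$ to $\J_{Nn,\kappa}(SL_2(\Z))$. Indeed, (ii) is the standard computation of \cite[\S4]{EZ}, and (i) and (iii) hold term by term. Also, if $F\in\J_{n,\kappa}(SL_2(\Z))$, then
\[
F(2\tau,2v)\in\J_{2n,\kappa}(\Gamma_0(2)),\qquad F(\tau/2,v)\in\J_{2n,\kappa}(\Gamma^0(2)).
\]
Finally, \eqref{defB} and the definition of $\Pi^*$ can be written
\[
\log\Pi=-\sum_k\sum_{N\ge1}T^{kN}(V_N\phi_k)(\tau,v),\qquad \log\Pi^*=-\sum_k\sum_{m\ge1}p^m(V_m\phi_k)(k\sigma,v).
\]
In the second sum, the terms $k=2$ and $k=\frac12$ are $(V_m\psi)(2\sigma,2v)$ and $(V_m\psi)(\sigma/2,v)$. The lemma follows from Proposition~\ref{symmetry}.
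\end{proof}

\begin{lemma}\label{valence}
Let $F\in\J_{n,\kappa}(\Gamma)$ have a pole at $x=1/r$, with leading term $(x-1/r)^kH(\tau,y)$, where $k<0$ and $H\ne0$. Suppose that $H$ has period $1/r$ in $y$, and that $H=\sum_{m\ge m_0}H_m(y)p^m$, where $H_m=0$ unless $r\mid2m$. Then $m_0<n$.
\end{lemma}

\begin{proof}
By (ii), for generic $\tau$ the function $H(\tau,\cdot)$ is a theta function with $8n/r$ zeros modulo $\frac1r\Z+\tau\Z$. We choose $a$, $c$, $y_0$ as follows.
\begin{itemize}
\item If $r$ is even or $\Gamma\ne\Gamma_0(2)$, take $a=2/r$, $c=r$ and $y_0=0$.
\item If $r$ is odd and $\Gamma=\Gamma_0(2)$, take $a=1/r$ and $c=2r$. The points $0$ and $\frac12$ are distinct modulo $\frac1r\Z$. Let $y_0$ be one of them at which $H$ vanishes to the smaller order.
\end{itemize}
In both cases $ac=2$, and $H=(y-y_0)^lh(\tau)+\cdots$ with $h\ne0$ and $l\le4na$. Moreover $h(\tau+a)=h(\tau)$; in the second case this uses that the exponents $m$ are integers.

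The matrix $\gamma=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ lies in $\Gamma$, and $v_0=(1/r,y_0)$ satisfies $cv_0\in\Z^2$. Apply the second law in (ii) at $v=(c\tau+1)v_0+v'$, then the first law with the vector $cv_0$, and compare the leading terms in $v'$. This gives
\[
h(\gamma\tau)=\e(-cQ(v_0)/2)\,(c\tau+1)^{k+l}h(\tau),
\]
where the constant is a root of unity.

In the variable $\tau/a$, the maps $\tau\mapsto\tau+a$ and $\gamma$ generate $\Gamma_0(2)/\{\pm1\}$. By (iii), $h$ is holomorphic at the cusp $0$. So some power $h^N$ is a nonzero modular form of weight $N(k+l)$ for $\Gamma_0(2)$, which vanishes at infinity to order at least $Nam_0$. As $\Gamma_0(2)$ has index $3$, the valence formula gives
\[
am_0\le\frac{k+l}{4}<na. \qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{main} and \ref{all}}
We must show that $R=0$. Suppose first that some $R_{n,m}$ has a pole at $x=1/r$. By Proposition~\ref{polesR}, there is a largest order $-k\in\{1,2\}$ among these poles. Let $\sum H_{n,m}(y)T^np^m$ be the coefficient of $(x-1/r)^k$ in $R$. Let $n_0$ be the least $n$, and $m_0$ the least $m$, occurring in a nonzero $H_{n,m}$. Both are positive by Proposition~\ref{symmetry}.

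By Proposition~\ref{polesR} and Lemma~\ref{rows}, we can apply Lemma~\ref{valence} to the coefficient of $T^{n_0}$ in $R$. This gives $m_0<n_0$. We can also apply it to the coefficient of $p^{m_0}$, in the variables $(\sigma,x,y^*)$, because passing from $y$ to $y^*$ only translates the leading polar coefficient. This gives $n_0<m_0$, a contradiction.

So the coefficient $R_n(\tau,x,y)$ of $T^n$ in $R$ is regular at $x=1/r$ for every $r$. Every point of $\Q+\Q\tau$ is carried to some $1/r$ by the transformations in (ii) for $SL_2(\Z)$. Therefore $R_n$ is entire in $x$. It satisfies
\[
R_n(\tau,x+1,y)=R_n(\tau,x,y),\qquad R_n(\tau,x+\tau,y)=\e(-2\kappa ny)R_n(\tau,x,y).
\]
If $\kappa\ne0$, the Fourier expansion in $x$ shows that $R_n=0$ for generic $y$, hence identically.

If $\kappa=0$, we are in type $C$, and the same expansion shows that $R_n$ is independent of $x$. Take $x=2y$, so that $f_{-1}=0$. Then $\Pi=1$. Also $Z=1$, because the last box of the last row of a nonempty $\lambda\in DD'$ has $\varepsilon_sh_s=-1$. So $R_n=0$ in this case too. \qed

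\subsection{Some applications}
We record three direct consequences.

First, the right side of \eqref{eqB} is the reciprocal of the right side of \eqref{typeA} at $(q_1,q_2)=(q,q^2)$. It is also invariant under $u\mapsto u^{-1}q^{-3}$. The sum over doubled distinct partitions therefore has this symmetry, although its individual terms do not. This lifts the coincidence between types $\widetilde C$ and $\widetilde B$ observed in \cite{Pe}.

Second, set $u=q$ in \eqref{eqB}. Then $f_{-1}=0$, and only the rectangles with $k$ rows of length $k+1$ contribute. Their hook products telescope, and we obtain
\[
\sum_{k\ge0}(-1)^kT^{k(k+1)/2}\frac{\theta(q^{2k+1})}{\theta(q)}=\B\Big(T;\frac{\theta(q^3)}{\theta(q)}\Big).
\]
This is the product expansion of the genus two theta constant $\Delta_{1/2}$, due to Gritsenko and Nikulin \cite{GN}. Theorem~\ref{main} places it in a family with a free parameter $u$.

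Third, Proposition~\ref{symmetry} now gives $Z^*=\Pi^*$. So the sums $Z_{1,J}$ also have product expansions for $J=\{1,2\}$, $\{1,2,3\}$ and $\{1,3,4\}$.

\section{A generalization through Littlewood decomposition}\label{sec4}

Theorem 1.2 of \cite{Pe} refines \eqref{Pet} by keeping only the hook lengths divisible by an odd integer. Its proof carries over once Theorem~\ref{main} is available.

\begin{Theorem}
Let $r=2r'+1$ be an odd positive integer and let $z$ be an indeterminate. Then
\[
\sum_{\lambda\in DD}\delta_\lambda T^{|\lambda|/2}\prod_{\substack{s\in\lambda\\ r\mid h_s}}z\,f_{\varepsilon_sh_s/r}
=(T;T)_\infty(T^r;T^r)_\infty^{r'-1}\,\B\big(z^2T^r;f_1f_2-r'f_1f_{-1}\big).
\]
\end{Theorem}

\begin{proof}
We use the following facts from \cite[Section 4.2]{Pe}. The Littlewood decomposition maps $\lambda\in DD$ bijectively to a doubled distinct $r$-core $\tilde\lambda$, a partition $\lambda^0\in DD$, and arbitrary partitions $\lambda^1,\dots,\lambda^{r'}$. It satisfies
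\[
|\lambda|=|\tilde\lambda|+r|\lambda^0|+2r\sum_{i=1}^{r'}|\lambda^i|,\qquad \delta_\lambda=\delta_{\tilde\lambda}\delta_{\lambda^0}.
\]
The numbers $\varepsilon_sh_s/r$ with $r\mid h_s$ are the signed hook lengths of $\lambda^0$, together with $h$ and $-h$ for each hook length $h$ of $\lambda^1,\dots,\lambda^{r'}$. Finally,
\[
\sum_{\tilde\lambda}\delta_{\tilde\lambda}T^{|\tilde\lambda|/2}=(T;T)_\infty(T^r;T^r)_\infty^{r'-1}.
\]
The sum thus factors. By Theorem~\ref{main}, $\lambda^0$ contributes $\B(z^2T^r;f_1f_2)$. By \eqref{typeA} with $q_1=q_2^{-1}=q$, each $\lambda^i$ with $i\geq1$ contributes $\B(z^2T^r;-f_1f_{-1})$.
\end{proof}

\section{Concluding remarks and questions}\label{sec5}

Formula \eqref{typeA} has two parameters $q_1,q_2$, while \eqref{eqB} has only one. One would like to replace each $q^{\varepsilon_sh_s}$ in \eqref{eqB} by a monomial in $q_1,q_2$, and to obtain a product $\prod_k\B(T^k;\phi_k)$ in which, as in type $\widetilde A$, the $\phi_k$ have no poles other than those of the first term of the sum. This is impossible, even for $p=0$ and at order $T^2$.

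Indeed, $DD$ has exactly one partition of size $2$ and one of size $4$. Take $p=0$, so that $f(w)=u^{-1/2}(1-uw)/(1-w)$, and let $\phi^{(2)}$ denote the result of squaring $q_1$, $q_2$ and $u$. If $-\phi T$ is the first term of the sum, the coefficient of $T^2$ in such a product is $\frac12\phi^2-\frac12\phi^{(2)}-\phi-\phi_2$. The next statement shows that the two monomials in $\phi$ cannot be independent.

\begin{proposition}
Let $w_1,w_2$ be multiplicatively independent Laurent monomials in $q_1,q_2$, and let $\phi=cf(w_1)f(w_2)$ with $c\in\Q^*$. There are no monomials $v_1,\dots,v_4\neq1$ and constant $c'$ such that
\[
c'f(v_1)f(v_2)f(v_3)f(v_4)=\tfrac12\phi^2-\tfrac12\phi^{(2)}+\frac{N}{(1-w_1)(1-w_2)},
\]
with $N$ a Laurent polynomial in $q_1$, $q_2$ and $u^{1/2}$.
\end{proposition}

\begin{proof}
Write $w_i$ as a power of a primitive monomial $z_i$. The right side has double poles along $z_1=1$ and along $z_2=1$. After reordering, $v_1,v_2$ are therefore powers of $z_1$, and $v_3,v_4$ are powers of $z_2$. The double pole along $z_1=1$ shows that $f(v_3)f(v_4)$, as a function of $z_2$, is proportional to $f(w_2)^2$. Along $w_1=-1$, only $\phi^{(2)}$ is singular on the right, so $f(v_3)f(v_4)$ is also proportional to $f(w_2)^{(2)}$. These two functions have poles of different orders at $z_2=1$, a contradiction.
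\end{proof}

This excludes only refinements with one such factor per box. We do not know whether a two-parameter formula exists with a larger index set, or with summands that do not factor.

Two other questions remain open. We have evaluated $Z_{b,J}$ only for some sets $J$, and the others should come from pairs of twisted Macdonald identities in Proposition~\ref{symmetry}. The symmetry of that proposition also makes sense for the exceptional root systems, but our control of the poles needs a free parameter $u$ and does not apply to them.

\end{document}
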